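\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ingredient}{Theorem}
\renewcommand{\theingredient}{\Alph{ingredient}}

\title{Exponential decay for the near-critical planar Ising model from Griffiths' inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the square-lattice Ising model at the critical temperature in a magnetic field $H\in(0,1]$. Camia, Jiang and Newman proved that its truncated two-point function is at most $C|x-y|^{-1/4}\exp(-cH^{8/15}|x-y|)$, and deduced exponential decay for the near-critical scaling limit. We give a short proof of both results. The lattice proof takes as inputs only Griffiths' inequalities and the power laws for the one- and two-point functions at $H=0$. It involves no percolation measure, coupling or crossing probability. We write the truncated two-point function as a positive sum over connected sets, and show that the field makes every such set pay a fixed factor per correlation length, because deleting the set decorrelates the spins on its two sides.
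\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the theorem of Camia, Jiang and Newman \cite{CJN20} that the critical planar Ising model in a small external field $H$ has a mass of order at least $H^{8/15}$. We recover the full statement, with the critical power law as prefactor, together with its consequence for the continuum magnetization field. The main step is a deterministic estimate on a ratio of two partition functions. It is proved by expanding an exponential and keeping only the quadratic term.

\subsection{Overview}

Exponential decay of truncated correlations for fixed $H>0$ goes back to Lebowitz and Penrose \cite{LP68}, and a rate linear in $H$ was obtained in \cite{FR17}. A linear rate is too small to survive in the scaling limit. That limit, in which the lattice spacing $a$ tends to zero with $H=ha^{15/8}$, was constructed by Camia, Garban and Newman \cite{CGN15,CGN16}. Zamolodchikov \cite{Zam89} predicted that it describes eight massive particles. A rate of order $H^{8/15}$ on the lattice gives the mass gap of this theory, and is the starting point for finer results such as the upper gap of \cite{JK26}.

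We know of three proofs of that rate. The original one \cite{CJN20} builds circuits of FK (Fortuin--Kasteleyn) clusters attached to a ghost vertex, using conformal loop and measure ensembles. Klausen and Raoufi \cite{KR22} avoided the continuum by exploring the backbone of a random current and coupling it to FK percolation, for which they used near-critical RSW estimates from \cite{DCM22}. The simplest proof so far is that of Jiang and Klausen \cite{JK25}. They construct loops through the ghost in FK percolation, using near-critical RSW and one-arm estimates and a second moment argument for cluster sizes. They then transfer these loops to the loop $O(1)$ model by taking a uniform even subgraph, and from there to a random current by stochastic domination.

Like \cite{KR22,JK25}, we charge a long connected set a fixed price for each correlation length that it travels. Those papers obtain the price as the probability of an event that connects the set to the ghost. We read it off from spin correlations, so no event has to be constructed and no estimate at $H>0$ has to be imported. Besides Griffiths' inequalities, we use only
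\begin{equation}\label{eqinputs}
\langle\sigma_u\sigma_v\rangle\asymp|u-v|^{-1/4}
\quad\text{and}\quad
\langle\sigma_0\rangle^+_{[-L,L]^2}\leq CL^{-1/8}
\qquad\text{at }\beta=\beta_c,\ H=0.
\end{equation}
These standard estimates come from Wu's computation \cite{Wu66} and the critical RSW theory of \cite{DCHN11}, on which all three earlier proofs also rely. They are stated precisely in the Appendix.

The preliminary results of Section \ref{secpre} are known in substance, and we include their short proofs. Lemma \ref{lemsum} is what one gets from the random current formula for the truncated two-point function by conditioning on the cluster of $x$; see \cite{Aiz82,AF86}. Ott \cite[Lemma 3.2]{Ott20} uses that formula to get exponential decay at fixed $H$, and Panis \cite{Pan26} uses a related expansion from \cite{AF86} to find the mass exponent in dimensions $d\geq4$. We derive the lemma from the duplicated spins of \cite{Leb74}, in a manner close to \cite{CMR98}. Lemma \ref{lemmag} is a pointwise form of the magnetization upper bound of \cite{CGN14}, with essentially the same proof. To our knowledge, the new part is the argument of Subsection \ref{seccost}.

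\subsection{Main results}

Let $\langle\cdot\rangle_{a,h}$ denote expectation for the infinite volume Ising model on $a\mathbb{Z}^2$ at $\beta_c=\frac12\log(1+\sqrt2)$ with external field $a^{15/8}h$. In any Ising measure, $\langle\sigma_x;\sigma_y\rangle$ is the covariance of $\sigma_x$ and $\sigma_y$. We write $|\cdot|$ for the Euclidean norm. The two theorems below are Theorems 1 and 2 of \cite{CJN20}.

\begin{theorem}\label{thmlattice}
There are constants $B_0,C_0\in(0,\infty)$ such that, whenever $0<a\leq1$, $0<h\leq a^{-15/8}$ and $x\neq y$ are in $a\mathbb{Z}^2$,
\begin{equation}\label{eqmain}
0\leq\langle\sigma_x;\sigma_y\rangle_{a,h}\leq C_0\,a^{1/4}|x-y|^{-1/4}e^{-B_0h^{8/15}|x-y|}.
\end{equation}
\end{theorem}

Taking $a=1$ and $h=H$ gives a bound on the lattice mass $\tilde M(H)$, defined as the supremum of those $m$ for which $e^{m|x|}\langle\sigma_0;\sigma_x\rangle_{1,H}$ is bounded.

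\begin{corollary}
$\tilde M(H)\geq B_0H^{8/15}$ for every $H\in(0,1]$.
\end{corollary}

The matching upper bound on $\tilde M(H)$ is a separate result of \cite{CJN20}, which we do not revisit.

For $f\in C_0^\infty(\mathbb{R}^2)$, put $\Phi^{a,h}(f):=a^{15/8}\sum_{x\in a\mathbb{Z}^2}f(x)\sigma_x$, with $\sigma$ distributed according to $\langle\cdot\rangle_{a,h}$. Let $\Phi^h$ be the limit of $\Phi^{a,h}$ as $a\downarrow0$ (Theorem \ref{thmlimit} in the Appendix).

\begin{theorem}\label{thmcont}
With the same constants, for all $h>0$ and $f,g\in C_0^\infty(\mathbb{R}^2)$,
\[
\big|\mathrm{Cov}\big(\Phi^h(f),\Phi^h(g)\big)\big|\leq C_0\iint|f(x)|\,|g(y)|\,|x-y|^{-1/4}e^{-B_0h^{8/15}|x-y|}\,dx\,dy.
\]
\end{theorem}

\subsection{Description of the proof of exponential decay}

In a finite box $\Lambda\subset\mathbb{Z}^2$ one has
\[
\langle\sigma_x;\sigma_y\rangle_{\Lambda,H}=\sum_S\kappa(S)R_S(H)^2,\qquad R_S(H)=\frac{Z_{\Lambda\setminus S,H}}{Z_{\Lambda,H}},
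\]
where $S$ runs over connected sets containing $x$ and $y$, and the weights $\kappa(S)\geq0$ do not depend on the field. At $H=0$ the sum is the critical two-point function, which supplies the prefactor in \eqref{eqmain}. So it is enough to show that $R_S(H)/R_S(0)$ is exponentially small for each fixed $S$. Since $R_S$ decreases when the field is raised at any vertex, we are free to apply the field only where convenient.

Let $L$ be of order $H^{-8/15}$. The set $S$ crosses about $|x-y|/L$ disjoint strips of width $3L$. In each strip we slide a square $Q$, whose side $s$ is a small fixed fraction of $L$, until $S$ cuts it into two comparable parts. Spins in different parts have correlation at least $cs^{-1/4}$ in $\Lambda$. In $\Lambda\setminus S$ they interact only through the outside of the strip, so their correlation is at most $CL^{-1/4}$, which is much smaller. Deleting $S$ therefore lowers the second moment of $M=\sum_{u\in Q}\sigma_u$ by an amount of order $L^{15/4}$, and by Griffiths' inequalities it raises no other moment. Hence a field of strength $L^{-15/8}$ on $Q$ multiplies $R_S$ by a factor bounded away from $1$. We do this once in each strip.

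\section{Preliminary definitions and results}\label{secpre}

\subsection{Ising model in a nonnegative field}

Until the end of Section \ref{seclattice} we work on $\mathbb{Z}^2$. Paths and connectedness refer to nearest neighbors. Let $\Lambda_L:=[-L,L]^2\cap\mathbb{Z}^2$ and $B(u,L):=u+\Lambda_L$. A \emph{field} is a function $\vec h=(h_u):\mathbb{Z}^2\to[0,\infty)$, and a number stands for the corresponding constant field. For a finite set $D\subset\mathbb{Z}^2$, let $\mathscr{B}(D)$ be the set of edges with both endpoints in $D$, and let
\[
Z_{D,\vec h}:=\sum_{\sigma\in\{-1,+1\}^D}\exp\Big(\beta_c\sum_{\{u,v\}\in\mathscr{B}(D)}\sigma_u\sigma_v+\sum_{u\in D}h_u\sigma_u\Big),\qquad Z_{\emptyset,\vec h}:=1.
\]
We write $\langle\cdot\rangle_{D,\vec h}$ for the associated expectation, \emph{with the convention that $\sigma_u=0$ for $u\notin D$}. The plus measure $\langle\cdot\rangle^+_{D,\vec h}$ is obtained by adding to $h_u$ the amount $\beta_c$ for each neighbor of $u$ outside $D$. For $H\geq0$, the infinite volume measure $\langle\cdot\rangle_{1,H}$ is the limit of $\langle\cdot\rangle_{\Lambda_N,H}$ as $N\to\infty$, and it is translation invariant; see \cite[Chapter 3]{FV17}.

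We use Griffiths' inequalities \cite{Gri67,KS68} in the following form. For any vertices $u_1,\dots,u_k$, not necessarily distinct,
\begin{equation}\label{eqG}
\langle\sigma_{u_1}\cdots\sigma_{u_k}\rangle_{D,\vec h}\ \text{ is nonnegative, and nondecreasing in $D$ and in $\vec h$.}
\end{equation}
Letting some of the $h_v$ tend to infinity, we see that freezing spins to $+1$ can only increase these correlations. The constants $c_1$ and $C_1$ below are those of Theorems \ref{thmtwo} and \ref{thmone} in the Appendix, which are the two estimates in \eqref{eqinputs}.

\subsection{Basic properties}

For a finite set $\Lambda$ and $S\subseteq\Lambda$, define
\[
R_S(\vec h):=Z_{\Lambda\setminus S,\vec h}\,/\,Z_{\Lambda,\vec h}.
\]

\begin{lemma}\label{lemsum}
Let $x,y\in\Lambda$. There are weights $\kappa(S)\geq0$, indexed by the connected sets $S\subseteq\Lambda$ that contain $x$ and $y$, such that for every field $\vec h$,
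\begin{equation}\label{eqsum}
\langle\sigma_x;\sigma_y\rangle_{\Lambda,\vec h}=\sum_S\kappa(S)R_S(\vec h)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take two copies $\sigma,\sigma'$ of the spins. For $e=\{u,v\}$, set $\phi_e:=e^{\beta_c(\sigma_u\sigma_v+\sigma'_u\sigma'_v)}-1$. Expanding $\prod_e(1+\phi_e)$ gives
\[
Z_{\Lambda,\vec h}^2\,\langle\sigma_x;\sigma_y\rangle_{\Lambda,\vec h}
=\frac12\sum_{\omega\subseteq\mathscr{B}(\Lambda)}\sum_{\sigma,\sigma'}(\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y)\prod_{e\in\omega}\phi_e\prod_{u\in\Lambda}e^{h_u(\sigma_u+\sigma'_u)}.
\]
Group the terms according to the vertex set $S$ of the component of $x$ in $(\Lambda,\omega)$. A nonzero term has $\sigma'_x=-\sigma_x$. Moreover, $\phi_e=0$ if the two copies agree at one endpoint of $e$ and disagree at the other. So a nonzero term has $\sigma'=-\sigma$ on all of $S$, and the field on $S$ drops out.

No edge of $\omega$ joins $S$ to $\Lambda\setminus S$, so for fixed $S$ the sum splits into a factor from $S$ and a factor from $\Lambda\setminus S$. If $y\notin S$, the first factor vanishes, because its summand changes sign when both copies are flipped on $S$. If $y\in S$, the second factor sums back to $Z_{\Lambda\setminus S,\vec h}^2$, and the first is
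\[
\kappa(S):=2\sum_{\substack{\omega\subseteq\mathscr{B}(S)\\(S,\omega)\text{ connected}}}\ \sum_{\sigma\in\{-1,+1\}^S}\sigma_x\sigma_y\prod_{\{u,v\}\in\omega}\big(e^{2\beta_c\sigma_u\sigma_v}-1\big).
\]
This is nonnegative, since $e^{2\beta_c\sigma_u\sigma_v}-1$ is a power series in $\sigma_u\sigma_v$ with nonnegative coefficients, and every monomial in the spins sums to $0$ or $2^{|S|}$.
\end{proof}

The next lemma includes the only case of the GHS inequality \cite{GHS70} that we need.

\begin{lemma}\label{lemmono}
$R_S(\vec h)$ is nonincreasing in $\vec h$. Consequently, for $x,y\in\Lambda$,
\begin{equation}\label{eqGHS}
0\leq\langle\sigma_x;\sigma_y\rangle_{\Lambda,\vec h}\leq\langle\sigma_x\sigma_y\rangle_{\Lambda,0}\leq\langle\sigma_x\sigma_y\rangle_{1,0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqG}, $\partial_{h_u}\log R_S(\vec h)=\langle\sigma_u\rangle_{\Lambda\setminus S,\vec h}-\langle\sigma_u\rangle_{\Lambda,\vec h}\leq0$. Now use \eqref{eqsum}, the fact that $\langle\sigma_x\rangle_{\Lambda,0}=0$, and \eqref{eqG} once more.
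\end{proof}

\begin{lemma}\label{lemmag}
Let $C_2:=1+9C_1$. Let $L\geq1$ be an integer, $\eta:=L^{-15/8}$, and $D\subset\mathbb{Z}^2$ finite.
\begin{enumerate}
\item[(a)] If $\vec h\leq\eta$, then $\langle\sigma_u\rangle_{D,\vec h}\leq C_2L^{-1/8}$ for every $u$. The same holds after freezing any set of spins outside $B(u,L)$ to $+1$.
\item[(b)] If $\vec h$ and $\vec k$ are fields with $\vec h+\vec k\leq\eta$, then
\[
\Big\langle\exp\Big(\sum_uk_u\sigma_u\Big)\Big\rangle_{D,\vec h}\leq\exp\Big(C_2L^{-1/8}\sum_uk_u\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $D$ to contain $B(u,L+1)$, raise the field to $\eta$, and freeze all spins outside $B(u,L)$. By \eqref{eqG}, this shows that the expectation in (a) is at most $\langle\sigma_0\rangle^+_{\Lambda_L,\eta}$. The plus boundary condition is a nonnegative field, so \eqref{eqGHS} and Theorem \ref{thmtwo} give, for $t\geq0$,
\[
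\frac{d}{dt}\langle\sigma_0\rangle^+_{\Lambda_L,t}=\sum_{v\in\Lambda_L}\langle\sigma_0;\sigma_v\rangle^+_{\Lambda_L,t}\leq1+C_1\sum_{j=1}^L8j\cdot j^{-1/4}\leq(1+8C_1)L^{7/4}.
\]
Integrating over $[0,\eta]$ and using Theorem \ref{thmone} at $t=0$ proves (a). The logarithm of the left side of (b) equals $\int_0^1\sum_uk_u\langle\sigma_u\rangle_{D,\vec h+t\vec k}\,dt$, so (b) follows from (a).
\end{proof}

\section{Exponential decay on the lattice}\label{seclattice}

\subsection{Exponential cost of deleting a long connected set}\label{seccost}

Fix once and for all an integer $K\geq1$ such that
\begin{equation}\label{eqK}
K^2\geq C_2\qquad\text{and}\qquad c_1K^{1/4}\geq4(C_2^2+1).
\end{equation}
Given $H\in(0,1]$, set
\[
s:=2\lceil H^{-8/15}\rceil,\qquad L:=Ks,\qquad\eta:=L^{-15/8}.
\]
Then $2\leq s\leq L\leq4KH^{-8/15}$ and $\eta\leq H$. Throughout this subsection, $n\geq1$ is an integer and $\Lambda\supseteq\Lambda_{2n}$ is a finite set so large that
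\begin{equation}\label{eqlarge}
\langle\sigma_u\sigma_v\rangle_{\Lambda,0}\geq\tfrac12c_1|u-v|^{-1/4}\qquad\text{for all distinct }u,v\in\Lambda_{2n}.
\end{equation}
By Theorem \ref{thmtwo}, $\Lambda=\Lambda_N$ has this property for all large $N$.

\begin{proposition}\label{propcost}
If $S\subseteq\Lambda$ is connected and contains both $0$ and a vertex $y$ with $\|y\|_\infty\geq n$, then
\[
R_S(H)\leq\exp\Big(-\frac1{16K^4}\Big\lfloor\frac n{3L}\Big\rfloor\Big)R_S(0).
\]
\end{proposition}

We need one definition and two lemmas. For $j\geq1$, let $T_j$ be the vertical strip
\[
T_j:=\{(u_1,u_2)\in\mathbb{Z}^2:3(j-1)L\leq u_1<3jL\}.
\]

\begin{definition}
A translate $Q$ of $\{1,\dots,s\}^2$ is \emph{split by $S$ in $T_j$} if $B(u,L)\subseteq T_j$ for all $u\in Q$, and $Q$ can be partitioned into sets $Q^+$ and $Q^-$, each of size at least $s^2/4$, that are not joined by any path in $T_j\setminus S$.
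\end{definition}

The sets $Q^\pm$ are allowed to contain vertices of $S$. Note that $|Q^+|\,|Q^-|\geq\frac3{16}s^4$.

\begin{lemma}\label{lemslide}
Suppose that $S$ contains a path $\gamma\subseteq\Lambda_n$ from $0$ to the right side of $\Lambda_n$. Then for each $1\leq j\leq n/(3L)$ there is a square $Q_j\subseteq\Lambda_{2n}$ that is split by $S$ in $T_j$.
\end{lemma}

\begin{proof}
Let $U$ be the connected component of $T_j\setminus\gamma$ that contains $T_j\cap\{u_2>n\}$. The path $\gamma$ contains a left-right crossing of the rectangle $T_j\cap\Lambda_n$, and this crossing meets every top-bottom crossing of the rectangle. Hence $U$ is disjoint from $\{u_2<-n\}$.

Slide an $s\times s$ square $Q$ down the columns $(3j-2)L\leq u_1<(3j-2)L+s$, one row at a time, from just above $\Lambda_n$ to just below it. Since $s\leq L\leq n$, at every stage $Q\subseteq\Lambda_{2n}$ and $B(u,L)\subseteq T_j$ for all $u\in Q$. The number $|Q\cap U|$ starts at $s^2$, ends at $0$, and changes by at most $s\leq s^2/2$ in each step. So at some stage it lies in $[s^2/4,3s^2/4]$. Take this square, with $Q^+:=Q\cap U$ and $Q^-:=Q\setminus U$. A path in $T_j\setminus S$ that starts in $Q^+$ avoids $\gamma$, and therefore stays in $U$.
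\end{proof}

\begin{lemma}\label{lemsquare}
Let $Q\subseteq\Lambda_{2n}$ be split by $S$ in $T_j$, and let $\vec h\leq\eta$ be a field that vanishes on $Q$. Then
\[
R_S(\vec h+\eta1_Q)\leq e^{-1/(16K^4)}R_S(\vec h).
\]
\end{lemma}

\begin{proof}
Let $M:=\sum_{u\in Q}\sigma_u$. Then
\[
\frac{R_S(\vec h+\eta1_Q)}{R_S(\vec h)}=\frac YX,\qquad\text{where }X:=\langle e^{\eta M}\rangle_{\Lambda,\vec h},\quad Y:=\langle e^{\eta M}\rangle_{\Lambda\setminus S,\vec h}.
\]
By Lemma \ref{lemmag}(b) and \eqref{eqK}, $X\leq\exp(C_2L^{-1/8}\eta s^2)=\exp(C_2K^{-2})\leq e$.

Next, expand $e^{\eta M}$ into monomials in the spins. By \eqref{eqG}, each monomial makes a nonnegative contribution to $X-Y$. Keeping only those monomials of $\frac12\eta^2M^2$ that have one spin in each of $Q^+$ and $Q^-$, we get
\begin{equation}\label{eqquad}
X-Y\geq\eta^2\sum_{u\in Q^+}\sum_{v\in Q^-}\Big(\langle\sigma_u\sigma_v\rangle_{\Lambda,\vec h}-\langle\sigma_u\sigma_v\rangle_{\Lambda\setminus S,\vec h}\Big).
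\end{equation}
Fix $u\in Q^+$ and $v\in Q^-$. Since $|u-v|\leq2s$, it follows from \eqref{eqG}, \eqref{eqlarge} and \eqref{eqK} that
\begin{equation}\label{eqlower}
\langle\sigma_u\sigma_v\rangle_{\Lambda,\vec h}\geq\langle\sigma_u\sigma_v\rangle_{\Lambda,0}\geq\tfrac14c_1s^{-1/4}\geq(C_2^2+1)L^{-1/4}.
\end{equation}
On the other hand,
\begin{equation}\label{equpper}
\langle\sigma_u\sigma_v\rangle_{\Lambda\setminus S,\vec h}\leq C_2^2L^{-1/4}.
\end{equation}
Indeed, the left side is $0$ if $u$ or $v$ is in $S$. Otherwise, freeze to $+1$ all spins of $\Lambda\setminus S$ outside $T_j$, which can only increase it. The vertices $u$ and $v$ lie in different components of $T_j\setminus S$, so $\sigma_u$ and $\sigma_v$ are now independent. The boxes $B(u,L)$ and $B(v,L)$ lie in $T_j$, so by Lemma \ref{lemmag}(a) each of the two spins has mean in $[0,C_2L^{-1/8}]$. This proves \eqref{equpper}.

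Substituting \eqref{eqlower} and \eqref{equpper} into \eqref{eqquad} gives
\[
X-Y\geq L^{-15/4}\cdot\tfrac3{16}s^4\cdot L^{-1/4}=\frac3{16K^4}.
\]
Since $X\leq e<3$, we conclude that $Y/X\leq1-1/(16K^4)\leq e^{-1/(16K^4)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcost}]
Follow a path in $S$ from $0$ towards $y$ until it first reaches the boundary of $\Lambda_n$. Rotating $\Lambda$ and $S$ if necessary, we may assume that it does so on the right side. Let $k:=\lfloor n/(3L)\rfloor$, and let $Q_1,\dots,Q_k$ be the squares from Lemma \ref{lemslide}. They lie in different strips, so they are disjoint. Switch on the field $\eta\leq H$ in one square after another. By Lemma \ref{lemmono} and $k$ applications of Lemma \ref{lemsquare},
\[
R_S(H)\leq R_S(\eta1_{Q_1\cup\dots\cup Q_k})\leq e^{-k/(16K^4)}R_S(0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmlattice}}

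\begin{proof}[Proof of Theorem \ref{thmlattice}]
Nonnegativity follows from \eqref{eqGHS}. For the upper bound, let $H\in(0,1]$ and $y\in\mathbb{Z}^2\setminus\{0\}$. Put $n:=\|y\|_\infty\geq|y|/2$, so that
\[
k:=\Big\lfloor\frac n{3L}\Big\rfloor\geq\frac{H^{8/15}|y|}{24K}-1.
\]
For $\Lambda=\Lambda_N$ with $N$ large, Lemma \ref{lemsum} and Proposition \ref{propcost} give
\[
\langle\sigma_0;\sigma_y\rangle_{\Lambda,H}=\sum_S\kappa(S)R_S(H)^2\leq e^{-k/(8K^4)}\sum_S\kappa(S)R_S(0)^2=e^{-k/(8K^4)}\langle\sigma_0\sigma_y\rangle_{\Lambda,0}.
\]
Let $N\to\infty$ and set $B_0:=1/(192K^5)$. By Theorem \ref{thmtwo},
\begin{equation}\label{eqZ2}
\langle\sigma_0;\sigma_y\rangle_{1,H}\leq2\langle\sigma_0\sigma_y\rangle_{1,0}\,e^{-B_0H^{8/15}|y|}\leq2C_1|y|^{-1/4}e^{-B_0H^{8/15}|y|}.
\end{equation}
For $x,y\in a\mathbb{Z}^2$ we have $\langle\sigma_x;\sigma_y\rangle_{a,h}=\langle\sigma_0;\sigma_{(y-x)/a}\rangle_{1,H}$ with $H=a^{15/8}h\leq1$. Since $H^{8/15}/a=h^{8/15}$, \eqref{eqZ2} gives \eqref{eqmain} with $C_0:=2C_1$.
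\end{proof}

\begin{remark}
The argument also gives the finite volume version of the theorem proved in \cite{JK25}. Condition \eqref{eqlarge} was used only for \eqref{eqlower}, and it can be replaced by $\Lambda\supseteq\Lambda_{3n}$. In that case $B(u,L)$ and $B(v,L)$ lie in $\Lambda$, and \eqref{eqGHS}, \eqref{eqG}, Theorems \ref{thmtwo} and \ref{thmone}, and \eqref{eqK} give
\[
\langle\sigma_u\sigma_v\rangle_{\Lambda,0}\geq\langle\sigma_u;\sigma_v\rangle^+_{\Lambda,0}\geq\langle\sigma_u\sigma_v\rangle_{1,0}-C_1^2L^{-1/4}\geq\tfrac14c_1s^{-1/4}.
\]
Translating $x$ to the origin and taking $n=\lfloor\|x-y\|_\infty/6\rfloor$, we obtain the same bound, with other constants, for $\langle\sigma_x;\sigma_y\rangle_{\Lambda_N,H}$, uniformly in $N$ and in distinct $x,y\in\Lambda_{N/2}$.
\end{remark}

\section{Exponential decay in the continuum}

As in \cite{CJN20}, we pass to the limit in Theorem \ref{thmlattice}. The required uniform integrability comes from Lemma \ref{lemmag}.

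\begin{proof}[Proof of Theorem \ref{thmcont}]
Let $b:=h+\|f\|_\infty$ and take $a$ so small that $a^{15/8}b\leq1$. Expanding the exponential and using the nonnegativity in \eqref{eqG} gives the first inequality below. Lemma \ref{lemmag}(b), applied with $L=\lfloor a^{-1}b^{-8/15}\rfloor$ and $D\uparrow\mathbb{Z}^2$, gives the second:
\[
\big\langle e^{\pm\Phi^{a,h}(f)}\big\rangle_{a,h}\leq\big\langle e^{\Phi^{a,h}(|f|)}\big\rangle_{a,h}\leq\exp\Big(2C_2b^{1/15}a^2\sum_{x\in a\mathbb{Z}^2}|f(x)|\Big).
\]
The right side stays bounded as $a\downarrow0$, and the same is true with $g$ in place of $f$. Together with Theorem \ref{thmlimit}, this shows that $\mathrm{Cov}(\Phi^{a,h}(f),\Phi^{a,h}(g))$ converges to $\mathrm{Cov}(\Phi^h(f),\Phi^h(g))$.

By Theorem \ref{thmlattice}, for small $a$ the lattice covariance is bounded in absolute value by
\[
a^{15/4}\sum_{x\in a\mathbb{Z}^2}|f(x)g(x)|+C_0a^4\sum_{\substack{x,y\in a\mathbb{Z}^2\\x\neq y}}|f(x)|\,|g(y)|\,|x-y|^{-1/4}e^{-B_0h^{8/15}|x-y|}.
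\]
The first term is $O(a^{7/4})$. The second is a Riemann sum in which the pairs with $|x-y|\leq\delta$ contribute $O(\delta^{7/4})$, uniformly in $a$. It therefore converges to the bound in the statement.
\end{proof}

\section*{Appendix: Some key ingredients}

Apart from Griffiths' inequalities and the existence of the infinite volume measure, the proofs use only the three results stated here. The first two concern the critical model on $\mathbb{Z}^2$ with no external field, and we choose one constant $C_1$ that serves for both.

\begin{ingredient}[\cite{Wu66}; Proposition 5.5 of \cite{DCHN11}]\label{thmtwo}
There are $c_1,C_1\in(0,\infty)$ such that for all distinct $u,v\in\mathbb{Z}^2$,
\[
c_1|u-v|^{-1/4}\leq\langle\sigma_u\sigma_v\rangle_{1,0}\leq C_1|u-v|^{-1/4}.
\]
\end{ingredient}

\begin{ingredient}[Lemma 5.4 of \cite{DCHN11}]\label{thmone}
For every integer $L\geq1$, $\langle\sigma_0\rangle^+_{\Lambda_L,0}\leq C_1L^{-1/8}$.
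\end{ingredient}

Theorem \ref{thmone} is usually quoted as the one-arm bound for critical FK percolation with wired boundary condition. That one-arm probability equals the magnetization with plus boundary condition.

The third result defines $\Phi^h$, and is needed only for Theorem \ref{thmcont}.

\begin{ingredient}[Theorem 1.4 of \cite{CGN16}]\label{thmlimit}
For $h>0$, the field $\Phi^{a,h}$ converges in law as $a\downarrow0$ to a generalized random field $\Phi^h$. In particular, for $f,g\in C_0^\infty(\mathbb{R}^2)$, the pair $(\Phi^{a,h}(f),\Phi^{a,h}(g))$ converges in law to $(\Phi^h(f),\Phi^h(g))$.
\end{ingredient}

\end{document}
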